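\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{statement}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Ff}{\mathscr F}
\newcommand{\Gg}{\mathscr G}
\newcommand{\Ss}{\mathscr S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}

\title{Equality patterns meet linear $\chi$-bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a set-defined graph the vertices are tuples of a fixed length, and adjacency depends only on which entries of two tuples are equal. Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev asked which nearly full set-defined classes are linearly $\chi$-bounded. We answer this question and its fractional version.
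1)~Such a class is linearly $\chi$-bounded if and only if it includes neither the shift graphs of some fixed dimension nor any of four explicit families. The property is decidable.
2)~Its fractional chromatic number is linear in the clique number if and only if it includes none of three of these families and none of their complements.
3)~A class of generalized Johnson graphs is linearly $\chi$-bounded if and only if its adjacency is given by a threshold on the intersection size.
\end{abstract}

\section{Introduction}

A hereditary class of graphs is \emph{$\chi$-bounded} if the chromatic number of its members is at most a function of their clique number. It is \emph{linearly $\chi$-bounded} if $\chi\le C\omega$ for a constant $C$. Both notions go back to Gy\'arf\'as~\cite{Gya}, who asked for conditions that guarantee a linear bound.

A natural setting for this question is given by the \emph{set-defined} classes, studied by Jiang, Ne\v set\v ril, Ossona de Mendez and Siebertz~\cite{JNOS}. Here the vertices are $d$-tuples of integers, and a fixed Boolean function decides adjacency from the equalities between the entries of two tuples. Examples are line graphs, Kneser and Johnson graphs on sets of a fixed size, and shift graphs. The class of all graphs defined by one function is \emph{full}. It is \emph{nearly full} if it is full, or if it is obtained by allowing exactly the tuples with distinct entries in a prescribed order.

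Linear bounds are known for several set-defined classes, such as the edge-stable classes of bounded twin-width~\cite{GPT} and of bounded merge-width~\cite{DGP}. On the other hand, no polynomial of fixed degree serves for all Boolean combinations of equivalence graphs~\cite{ABSZ}. The strongest general result is due to Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev~\cite{ABHSZ}. We write $\Ss_D$ for the class of $D$-dimensional shift graphs.

\begin{statement}[\cite{ABHSZ}]
A nearly full set-defined class is either polynomially $\chi$-bounded or includes $\Ss_D$ for some $D\ge2$. Given the defining function, one can decide which case holds.
\end{statement}

The same authors pose the following problem~\cite[Problem~1.15]{ABHSZ}.

\begin{problem}\label{pb:main}
Which nearly full set-defined graph classes are linearly $\chi$-bounded?
\end{problem}

\subsection*{Our results}

We solve Problem~\ref{pb:main}. In Section~\ref{sec:prelim} we attach to a nearly full class finitely many \emph{diagonal rules}. These are $2$-colorings of the proper subsets of a finite set. We also define four \emph{patterns} (P1)--(P4), each consisting of at most five sets. In Section~\ref{sec:obs} we construct four corresponding families of graphs $\Ff_1,\dots,\Ff_4$.

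\begin{theorem}\label{thm:main}
For a nearly full set-defined class $\Cc$ the following are equivalent.
\begin{enumerate}[nosep]
\item $\Cc$ is linearly $\chi$-bounded.
\item $\Cc$ includes none of $\Ff_1,\Ff_2,\Ff_3,\Ff_4$ and none of the classes $\Ss_D$, $D\ge2$.
\item $\Cc$ is $\chi$-bounded, and its diagonal rules contain none of \textup{(P1)--(P4)}.
\end{enumerate}
\end{theorem}

Searching for the patterns is a finite task. Together with the algorithm of~\cite{ABHSZ} this gives the following.

\begin{corollary}
Given the defining function, one can decide whether a nearly full set-defined class is linearly $\chi$-bounded.
\end{corollary}

Lov\'asz~\cite{Lov} proved that a graph is perfect exactly when all its induced subgraphs satisfy $|V|\le\alpha\omega$. Our second result is an analogue up to constant factors.

\begin{theorem}\label{thm:frac}
For a nearly full set-defined class $\Cc$ the following are equivalent.
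\begin{enumerate}[nosep]
\item There is $C$ such that $\chi_f(G)\le C\,\omega(G)$ for all $G\in\Cc$.
\item There is $C$ such that $|V(G)|\le C\,\alpha(G)\,\omega(G)$ for all $G\in\Cc$.
\item $\Cc$ includes none of $\Ff_2,\Ff_3,\Ff_4$ and none of the three complementary families.
\end{enumerate}
In particular, these conditions are preserved under complementation.
\end{theorem}

For $L\subseteq\{0,\dots,d-1\}$, the class $\mathscr J(d,L)$ of \emph{generalized Johnson graphs} consists of the graphs on finite families of $d$-sets in which two sets are adjacent when the size of their intersection lies in $L$. The $\chi$-bounded classes of this form were determined in~\cite{ABHSZ}. We determine the linear ones.

\begin{corollary}\label{cor:johnson}
The class $\mathscr J(d,L)$ is linearly $\chi$-bounded if and only if $L$ is an initial or a final segment of $\{0,\dots,d-1\}$, possibly empty.
\end{corollary}

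The main work is to color graphs in the absence of the patterns. We use an exchange argument in which an optimal clique sets prices on equivalence classes. Prices read off from a current solution are a familiar device in combinatorial auctions, see for instance Dobzinski, Nisan and Schapira~\cite{DNS}. Here they have to be passed through a bounded-depth hierarchy of partitions, and excluding (P2)--(P4) is what makes this possible.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. We identify a set of vertices with the subgraph it induces. For positive vertex weights $w$, let $\omega_w$ and $\alpha_w$ be the maximum weight of a clique and of an independent set. The empty set counts as a clique. We have $\chi\ge\chi_f\ge|V|/\alpha$, and by linear programming duality $\chi_f$ is the supremum of $w(V)/\alpha_w$ over all~$w$.

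The class $\Ss_D$ consists of the finite induced subgraphs of the graph on increasing $D$-tuples whose edges join $(x_1,\dots,x_D)$ to $(x_2,\dots,x_{D+1})$. For $D\ge2$ its members are triangle-free and have unbounded chromatic number~\cite{EH}.

\smallskip\noindent\textbf{Set-defined classes.}
For $u,v\in\N^d$, let $Q_{u,v}$ be the $d\times d$ matrix with entry $1$ at $(i,j)$ if $u_i=v_j$ and $0$ otherwise. A function $f\colon\{0,1\}^{d\times d}\to\{0,1\}$ defines a graph on each finite $V\subseteq\N^d$: distinct $u,v$ are adjacent if $f(Q_{u,v})=1$ or $f(Q_{v,u})=1$. The \emph{order type} of $u$ records which inequalities $u_i\le u_j$ hold. In a full class all order types are \emph{allowed}. In the other nearly full classes, the tuples have one allowed order type without repeated entries.

\smallskip\noindent\textbf{Rules.}
A \emph{rule} $c$ on $[d]$ colors each proper subset of $[d]$ \emph{black} or \emph{white}. The set $[d]$ itself has no color, so a \emph{non-white} set is either black or equal to $[d]$. The \emph{agreement set} of two tuples is $\{i:u_i=v_i\}$. The class $\Gg(c)$ consists of the graphs on finite sets $V\subseteq\N^d$ in which two vertices are adjacent when their agreement set is black.

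We denote subsets of $[d]$ by lowercase letters. For $s\subseteq[d]$, an \emph{$s$-class} of $V$ is an equivalence class of the relation of agreeing on all coordinates in $s$.

\smallskip\noindent\textbf{Patterns.}
A rule \emph{contains} one of the following patterns if there are sets with the stated properties.
\begin{enumerate}[(P1)]
\item Sets $e\subseteq m$ and $e'$, where $e,e'$ are black and $m$, $e\cap e'$, $m\cap e'$ are white.
\item Sets $n\subseteq h$ and $e$, where $h$, $e$, $n\cap e$ are black and $n$, $h\cap e$ are white.
\item Sets $n\subseteq h$ and $n'\subseteq h'$ with $h\cap h'\subseteq n'$, where $h$, $h'$, $h\cap h'$, $n\cap h'$ are black and $n,n'$ are white.
\item Sets $n\subseteq h\subseteq m$ and $n'\subseteq h'$, where $h,h'$ are black, $n,m,n'$ are white, and the six intersections of one of $n,h,m$ with one of $n',h'$ are black.
\end{enumerate}

\noindent\textbf{Diagonal rules.}
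Let $\Cc$ be nearly full and let $\tau$ be an allowed order type with $d'$ distinct entries. We represent a tuple of type $\tau$ by the increasing $d'$-tuple of its entries. Adjacency is still determined by the equalities between these representatives. The \emph{diagonal rule} $c_\tau$ colors $s\subsetneq[d']$ black if two vertices are adjacent when their representatives satisfy $u_i=v_j$ exactly for $i=j\in s$.

The second part of the next lemma is the random partition argument of Erd\H os and Kleitman~\cite{EK}.

\begin{lemma}\label{lem:diag}
We have $\Gg(c_\tau)\subseteq\Cc$. Moreover, let $G\in\Cc$ be defined on a set $V$ of tuples of type $\tau$, and let $G_0\in\Gg(c_\tau)$ be defined on their representatives. For all weights $w$, every $U\subseteq V$ has a subset of weight at least $d^{-d}w(U)$ on which $G$ and $G_0$ coincide.
\end{lemma}
\begin{proof}
Given a finite subset of $\N^{d'}$, add $iM$ to every $i$-th entry, where $M$ is large. This preserves agreement sets, makes all tuples increasing, and leaves no equality between different coordinates. The inclusion follows.

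For the second statement, map the entries that occur independently and uniformly to $[d']$. Keep a vertex if, for every $i$, the $i$-th entry of its representative is mapped to $i$. Each vertex is kept with probability at least $d^{-d}$. Between kept vertices, $u_i=v_j$ implies $i=j$.
\end{proof}

\section{Four obstructions}\label{sec:obs}

In this section we construct families $\Ff_k=\{F_{k,t}:t\ge2\}$ with the following properties.

\begin{lemma}\label{lem:obs}
If a rule $c$ contains \textup{(P$k$)}, then $\Ff_k\subseteq\Gg(c)$. The ratio $\chi/\omega$ is unbounded on $\Ff_1$, and the ratio $|V|/(\alpha\omega)$ is unbounded on each of $\Ff_2,\Ff_3,\Ff_4$.
\end{lemma}

\subsection{Pairs of sequences.}

Three of the families have a common form. A vertex is a pair $(\mathbf a,\mathbf b)$ of sequences of lengths $p$ and $q$. Two distinct vertices have \emph{position} $(i,j)$ if the longest common prefixes of their first and of their second sequences have lengths $i$ and $j$. They are adjacent if the entry $(i,j)$ of a given matrix is $1$. With rows and columns numbered from $0$, the matrices for $\Ff_1,\Ff_2,\Ff_4$ are
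\[
M_1=\begin{pmatrix}0&1\\0&0\\1&*\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&0\\0&1\\1&*\end{pmatrix},\qquad
M_4=\begin{pmatrix}1&1&0\\1&1&1\\1&1&0\\0&1&*\end{pmatrix}.
\]

Consider chains $s_0\subseteq\dots\subseteq s_p=[d]$ and $s'_0\subseteq\dots\subseteq s'_q=[d]$. For $x\in[d]$, let $i(x)$ and $j(x)$ be the least indices with $x\in s_{i(x)}$ and $x\in s'_{j(x)}$. As the $x$-th coordinate of $(\mathbf a,\mathbf b)$, take an integer encoding the prefixes of $\mathbf a$ and $\mathbf b$ of lengths $i(x)$ and $j(x)$. Two vertices in position $(i,j)$ then have agreement set $s_i\cap s'_j$.

For $k\in\{1,2,4\}$, pattern (P$k$) gives two chains whose intersections are colored according to $M_k$, with $1$ for black. This proves the inclusion in Lemma~\ref{lem:obs} for these $k$, whatever the vertex sets are.

\subsection{The family $\Ff_1$.}

Let $N=t(t+1)^{t^2}$. The vertices of $F_{1,t}$ are the pairs $((i,B),(x))$, where $i\in[t]$, $B$ is a $t$-subset of $[N]$, and $x\in B$. Two vertices are adjacent if they have the same $x$ and different $i$, or the same $(i,B)$ and different $x$.

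If a clique uses two values of $x$, then all its vertices have the same $(i,B)$. Otherwise they have distinct $i$. Hence $\omega\le t$.

Take a proper coloring with at most $t^2$ colors. For a fixed $x$, each color occurs with at most one $i$. So $x$ determines a partial map from the colors to $[t]$. By the choice of $N$, some $t$ values of $x$ determine the same map. Let $B$ be the set of these values. For each $i$, the clique $\{((i,B),(x)):x\in B\}$ receives $t$ colors that are all mapped to $i$. Thus $\chi\ge t^2$.

\subsection{The family $\Ff_2$.}

The vertices of $F_{2,t}$ are the $t^4$ pairs $((i,j),(x))$ with $i,j\in[t]$ and $x\in[t^2]$. Two vertices with different $i$ are adjacent if their values of $x$ differ. Two vertices with the same $i$ are adjacent if they share $j$ or share $x$.

In a clique, the vertices with a given $i$ either share $x$, and then number at most $t$, or have distinct $x$. No $x$ occurs with two values of $i$. Hence $\omega\le2t^2$.

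An independent set that uses only one $i$ has distinct $j$. If it uses two values of $i$, then all its vertices share $x$, and so they have distinct $i$. Hence $\alpha\le t$, and $|V|/(\alpha\omega)\ge t/2$.

\subsection{The family $\Ff_3$.}

Let $T=t^2$. The vertices of $F_{3,t}$ are the triples $(i,r,j)\in[T]\times[T]^t\times[t]$. Distinct vertices $(i,r,j)$ and $(i',r',j')$ are \emph{non-adjacent} if and only if
\[
(i\ne i'\text{ and }r=r')\qquad\text{or}\qquad(i=i',\ j=j'\text{ and }r_j\ne r'_j).
\]
Suppose that a rule contains (P3), and put $g=h\cap h'$, so that $n\cap g=n\cap h'$. The first row of the following table partitions $[d]$. The second row gives the information stored in the coordinates of each part.
\[
\begin{array}{c|c|c|c|c|c|c}
n\cap g&g\setminus n&n\setminus g&h\setminus(g\cup n)&n'\setminus g&h'\setminus n'&[d]\setminus(h\cup h')\\\hline
0&i&r&(i,r)&(i,j)&(i,j,r_j)&(i,r,j)
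\end{array}
\]
If $i\ne i'$, the agreement set is $n$ when $r=r'$ and $n\cap g$ otherwise. If $i=i'$ and $r=r'$, it is $h$. If $i=i'$ and $r\ne r'$, it is $g$ when $j\ne j'$; when $j=j'$, it is $h'$ or $n'$ according as $r_j=r'_j$ or not. So $F_{3,t}$ belongs to the class of the rule.

If an independent set uses two values of $i$, then all its vertices share $r$ and have distinct $i$. Otherwise they share $j$ and have distinct $r_j$. Hence $\alpha\le T$.

In a clique $Q$, the vertices with given $i$ and $j$ have a common value $r_j=y_{ij}$. Choose $y_{ij}$ arbitrarily if there is no such vertex. Let $a_i(r)=|\{j:r_j=y_{ij}\}|$. Each $r$ occurs in $Q$ with only one $i$, so
\[
|Q|\le\sum_r\max_i a_i(r)\le\sum_r\Bigl(1+\sum_i\binom{a_i(r)}2\Bigr)
=T^t+T\binom t2T^{t-2}\le2T^t.
\]
As $|V|=tT^{t+1}$, we get $|V|/(\alpha\omega)\ge t/2$.

\subsection{The family $\Ff_4$.}

This construction superposes $t$ scales, and a clique can be efficient only on boundedly many of them. Put $T=t^t$ and $N=(tT)^2$.

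For $s\in[t]$, a \emph{template of scale $s$} is a set of triples $(i,j,z)\in[T]\times[N]\times[T]$ obtained as follows. Choose $t^s$ values of $i$. Then, for each chosen $i$ and each $j\in[N]$, choose $T/t^s$ values of $z$. Every template has $NT$ elements. Let $\mathcal P$ be a list of templates in which each scale has the same number $F$ of entries, and all templates of one scale occur equally often. Repeated entries are regarded as distinct.

The vertices of $F_{4,t}$ are the pairs $(\mathbf a,\mathbf b)$ with $\mathbf b=(x,P)\in[T]\times\mathcal P$ and $\mathbf a=(i,j,z)\in P$. Thus $|V|=tFNT^2$. According to $M_4$, two distinct vertices are non-adjacent exactly in the following cases:
\begin{itemize}[nosep]
\item they have the same $\mathbf a$ and different $x$;
\item they have the same $\mathbf b$ and different $i$;
\item they have the same $\mathbf b$ and the same $(i,j)$.
\end{itemize}
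If an independent set uses two values of $\mathbf b$, then all its vertices share $\mathbf a$ and have distinct $x$. Otherwise it uses at most one $j$ for each $i$, and so has at most $t^s\cdot T/t^s$ vertices. Hence $\alpha\le T$.

Let $Q$ be a clique. Call a triple $\mathbf a$ \emph{$x$-active} if it occurs in $Q$ together with $x$. Each triple is active for at most one $x$. Let $y_{ix}$ be the number of $x$-active triples with first entry $i$, divided by $N$. Then $\sum_x y_{ix}\le T$, so the average of $y_{ix}$ over $(i,x)\in[T]^2$ is at most $1$.

Fix $x$ and $s$, and let $P$ be a uniformly random entry of scale $s$. For each $i$ chosen by $P$, let $H_i$ be the fraction of $j\in[N]$ for which $P$ contains an $x$-active triple $(i,j,z)$. The vertices of $Q$ with $\mathbf b=(x,P)$ share $i$ and have distinct $j$. So there are at most $N\max_iH_i$ of them.

Given the chosen values of $i$, each $H_i$ is an average of $N$ independent indicators. Its mean is at most $\min(1,y_{ix}/t^s)$, and its expected absolute deviation is at most $N^{-1/2}=1/(tT)$. These deviations contribute at most $1/t$ to the expected maximum. The indices with $y_{ix}\le t^{s-1}$ have means at most $1/t$. Each of the other indices is chosen with probability $t^s/T$. Consequently
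\[
\mathbb E\max_iH_i\le\frac2t+\frac1T\sum_{i\,:\,y_{ix}>t^{s-1}}\min(t^s,y_{ix}).
\]
For every $y\ge0$ we have
\[
\sum_{s\,:\,y>t^{s-1}}\min(t^s,y)\le y+\sum_{s\,:\,t^s<y}t^s\le3y.
\]
Summing over $x$ and $s$ gives $|Q|\le NFT(2+3)$. Therefore $|V|/(\alpha\omega)\ge t/5$. This completes the proof of Lemma~\ref{lem:obs}.

\section{Coloring with prices}\label{sec:prices}

In this section we fix a rule on $[d]$ that contains none of (P2), (P3) and (P4). All graphs are defined by this rule, and all constants depend only on $d$.

The plan is as follows. Suppose that all vertices agree on a black set $b$. Every non-edge then lies inside an $n$-class for a minimal white set $n\supseteq b$. We want to assign each vertex to one of these classes so that the clique numbers of the resulting pieces sum to $O(\omega)$. The pieces can then be colored by induction. A maximum clique gives each class a budget, its \emph{price}, and we find the assignment by passing to finer and finer classes while keeping track of all prices set so far.

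\subsection{Notation.}

For $s\subseteq[d]$, let $D(s)$ be the family of minimal non-white supersets of $s$. For a black set $b$, let $\cM(b)$ be the family of minimal white supersets of $b$. The definitions give the following.

\begin{observation}\label{obs:D}
If $h\in D(s)$, then every set $s'$ with $s\subseteq s'\subsetneq h$ is white. Two distinct members of $D(s)$ are black and have a white intersection. A clique inside an $s$-class is covered by the $h$-classes, $h\in D(s)$, of any one of its vertices.
\end{observation}

A family $\cR$ of white sets is \emph{$b$-admissible} if
\begin{enumerate}[(i),nosep]
\item $s\cap n$ is black whenever $n\in\cR$, $s\supseteq b$ and $n\not\subseteq s$;
\item any two incomparable members of $\cR$ have a black intersection.
\end{enumerate}
Admissibility is preserved when $b$ is enlarged or members of $\cR$ are deleted. If $b$ is black and $\cR$ is $b$-admissible, then so is $\cR\cup\cM(b)$. Indeed, (i) holds for the members of $\cM(b)$ by minimality. As these members contain $b$, the new cases of (ii) follow from (i).

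\subsection{A dichotomy for black sets.}

Let $b$ be black and let $\cR$ be $b$-admissible with no member contained in $b$. Put $\cR'=\cR\cup\cM(b)$. A \emph{selection} $\sigma$ picks one member $\sigma(\mathcal D)$ from each of the \emph{distinct} families $\mathcal D=D(n\cup b)$, $n\in\cR'$. Let $y_\sigma$ be the intersection of the picked sets.

\begin{lemma}\label{lem:dich}
At least one of the following holds.
\begin{enumerate}[(a),nosep]
\item There is $z\supsetneq b$ such that every white superset of $b$ contains $z$, and $n\cup b$ is comparable with $z$ for every $n\in\cR$.
\item $\cM(b)\ne\emptyset$, and $y_\sigma\supsetneq b$ for every selection $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\cM(b)=\emptyset$, then (a) holds with $z=[d]$. So assume that $\cM(b)\ne\emptyset$ and that $y_\sigma=b$ for some $\sigma$. We prove (a). Write $h_n=\sigma(D(n\cup b))$ and $\cH=\{h_n:n\in\cR'\}$. Every member of $\cH$ strictly contains $b$.

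In the first three steps, $h_n$ and $h_{n'}$ are incomparable members of $\cH$, and $g=h_n\cap h_{n'}$. Both members are black, since $[d]$ is comparable with every set.

\smallskip\noindent\emph{Step 1: $g$ is black.}
By (i) and the absence of (P2), if $h,e\supseteq b$ are black and $h\cap e$ is white, then every member of $\cR'$ contained in $h$ is contained in $e$. Suppose that $g$ is white. This fact first gives $n'\subseteq h_n$. By Observation~\ref{obs:D}, it then gives $n'\subseteq e$ for every other $e\in D(n\cup b)$. So every non-white superset of $n\cup b$ contains $n'$. By symmetry $D(n\cup b)=D(n'\cup b)$, and hence $h_n=h_{n'}$, a contradiction.

\smallskip\noindent\emph{Step 2: $n\not\subseteq h_{n'}$ and $h_n=n\cup g$.}
The set $g$ is black and $b\subseteq g\subsetneq h_n$, so the minimality of $h_n$ gives $n\not\subseteq g$. Thus $n\not\subseteq h_{n'}$, and likewise $n'\not\subseteq h_n$. If $n\cup g\ne h_n$, then $n\cup g$ is white. Since $n'\cap h_n$ is black by (i), the pairs $n'\subseteq h_{n'}$ and $n\cup g\subseteq h_n$ form (P3).

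\smallskip\noindent\emph{Step 3: every white set $m\supseteq h_n$ contains $h_{n'}$.}
Suppose not. By Step~2 we have $h_{n'}=n'\cup g$, so $n'\not\subseteq m$. The sets $n\cap h_{n'}$, $h_n\cap n'$ and $m\cap n'$ are black by (i). The sets $n$ and $n'$ are incomparable by Step~2, so $n\cap n'$ is black by (ii). If $m\cap h_{n'}$ is black, the chains $n\subseteq h_n\subseteq m$ and $n'\subseteq h_{n'}$ form (P4). If it is white, the pairs $n\subseteq h_n$ and $m\cap h_{n'}\subseteq h_{n'}$ form (P3).

\smallskip\noindent\emph{Step 4: the set $z$.}
Join two members of $\cH$ by an edge if they are incomparable. The minimal members lie in one connected component $\cH_0$. Let $z$ be the union of $\cH_0$, so $z\supsetneq b$. Every $h\in\cH\setminus\cH_0$ contains $z$. Indeed, $h$ contains a minimal member and is comparable with all members of $\cH_0$. If it contains one end of an edge of $\cH_0$, it cannot be contained in the other end, so it contains both.

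Let $n\in\cM(b)$ and $x\in h_n\setminus n$. Then $m=h_n\setminus\{x\}$ is white. As $x\notin b=y_\sigma$, some minimal member $h$ of $\cH$ misses $x$. If $h$ were incomparable with $h_n$, Step~2 would give $h_n\setminus n\subseteq h$. Hence $h\subseteq m$. By Step~3 and the connectivity of $\cH_0$, we get $z\subseteq m$. Intersecting over all $x$ in the nonempty set $h_n\setminus n$ gives $z\subseteq n$. So every white superset of $b$ contains $z$.

Finally, let $n\in\cR$. If $n\cup b$ is white, it contains $z$. Otherwise $n\cup b=h_n$, which either belongs to $\cH_0$ or contains $z$.
\end{proof}

\subsection{Prices.}

Let $V$ have positive weights $w$. A \emph{price system} $p$ on a family $\cR$ assigns a number $p(n,X)\ge0$ to every $n\in\cR$ and every $n$-class $X$ of $V$. For $Q\subseteq V$ put
\[
p(Q)=\sum_{n\in\cR}\ \sum_{X\cap Q\ne\emptyset}p(n,X),
\]
where $X$ ranges over the $n$-classes. This function is monotone and subadditive. The \emph{surplus} of $V$ is the maximum of $w(Q)-p(Q)$ over all cliques $Q$. It is nonnegative. When we pass to a subset $U$, the class $X\cap U$ keeps the price of $X$, so the surplus does not increase.

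\begin{lemma}\label{lem:exchange}
Let $b$ be black with $\cM(b)\ne\emptyset$, and let all vertices of $V$ agree on $b$. Let $q$ be a price system, and let $K$ be a clique maximizing $w(K)-q(K)$. Raise the price of every $n$-class $X$, $n\in\cM(b)$, by $w(K\cap X)$, where missing prices count as $0$. Then the surplus becomes $0$.
\end{lemma}
\begin{proof}
Let $Q$ be a clique. Obtain $K^-$ from $K$ by deleting all $n$-classes, $n\in\cM(b)$, that meet $Q$. Then $K^-$ is disjoint from $Q$. The agreement set of a vertex of $K^-$ and a vertex of $Q$ contains $b$ and no member of $\cM(b)$, so it is black. Thus $K^-\cup Q$ is a clique, and
\[
w(K)-q(K)\ge w(K^-)+w(Q)-q(K)-q(Q).
\]
Hence $w(Q)\le q(Q)+w(K\setminus K^-)$, which is at most the new price of $Q$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:price}
There is a constant $C$ with the following property. Let $\cR$ be $b$-admissible, let all vertices of $V$ agree on $b$, and let $p$ be a price system on $\cR$ with surplus $u$. Then $V=A\cup\bigcup_{n\in\cR}B_n$, where
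\[
\omega_w(A)\le Cu\qquad\text{and}\qquad\omega_w(B_n\cap X)\le C\,p(n,X)
\]
for every $n\in\cR$ and every $n$-class $X$.
\end{lemma}
\begin{proof}
There are finitely many pairs $(b,\cR)$, so it suffices to find a constant for each. We use induction on $d-|b|$ and then on $|\cR|$. Let $C$ work for all earlier pairs. If $\cR=\emptyset$, take $A=V$. Assume from now on that $\cR\neq\emptyset$.

\smallskip\noindent\emph{Case 1: some $n\in\cR$ is contained in $b$.}
Then $V$ is a single $n$-class. Without its price, the surplus is at most $u+p(n,V)$. Induction for $\cR\setminus\{n\}$ gives a cover whose first set $A'$ satisfies $\omega_w(A')\le C(u+p(n,V))$. Use $A'$ as $A$ if $u\ge p(n,V)$, and as $B_n$ otherwise.

In the remaining cases no member of $\cR$ is contained in $b$. In particular $b\ne[d]$.

\smallskip\noindent\emph{Case 2: $b$ is white.}
Let $y$ be the intersection of $D(b)$. There are no edges between different $y$-classes. If $y\supsetneq b$, apply induction in each $y$-class and take unions.

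Assume that $y=b$. Then $|D(b)|\ge2$, so all members of $D(b)$ are black. Fix $n\in\cR$. We claim that every non-white $h\supseteq n\cup b$ contains every $e\in D(b)$. First let $n\not\subseteq e$. If $e\not\subseteq h$, then $h$ is black, $h\cap e$ is white, and $n\cap e$ is black by (i). This is (P2), so $e\subseteq h$. Since $n\not\subseteq y$, some $e_0\in D(b)$ does not contain $n$. If another $e\in D(b)$ contained $n$, taking $h=e$ would give $e_0\subseteq e$, which is impossible. This proves the claim. Consequently, for every $e\in D(b)$, a clique inside an $n$-class lies in a single $e$-class.

For each $e\in D(b)$, apply induction in all $e$-classes and take unions. This gives a cover by sets $A^e$ and $B^e_n$. Put $A=\bigcap_eA^e$ and $B_n=\bigcup_eB^e_n$. The claim gives $\omega_w(B_n\cap X)\le|D(b)|\,C\,p(n,X)$, and Observation~\ref{obs:D} gives $\omega_w(A)\le|D(b)|\,Cu$.

\smallskip\noindent\emph{Case 3: $b$ is black and Lemma~\ref{lem:dich}(a) holds.}
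Distinct $z$-classes are completely adjacent to each other. Let $\cR_0=\{n\in\cR:n\subseteq z\}$ and $\cR_1=\cR\setminus\cR_0$. For $n\in\cR_0$, every $n$-class is a union of $z$-classes. For $n\in\cR_1$ we have $n\cup b\supseteq z$, so every $n$-class lies in one $z$-class.

Let $u_Z$ be the surplus of a $z$-class $Z$ with respect to the prices on $\cR_1$. Apply induction to $(z,\cR_1)$ in each $Z$. Taking unions gives the required sets $B_n$ for $n\in\cR_1$. It leaves sets $A_Z\subseteq Z$ with $\omega_w(A_Z)\le Cu_Z$.

We now remove $z$-classes greedily. Suppose that for some $n\in\cR_0$ an $n$-class $X$ contains at least one remaining $z$-class, and that the values $u_Z$ of its remaining $z$-classes sum to at most $2|\cR|\,p(n,X)$. Then remove all these classes and put their sets $A_Z$ into $B_n$. Each pair $(n,X)$ is used at most once, so $\omega_w(B_n\cap X)\le2|\cR|\,C\,p(n,X)$.

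When the process stops, let $A$ be the union of the remaining sets $A_Z$, and let $S$ be the sum of the remaining values $u_Z$. In each remaining class choose a clique attaining $u_Z$. Their union is a clique, and its weight minus its price on $\cR_1$ equals $S$. Since the process has stopped, its price on each $n\in\cR_0$ is at most $S/(2|\cR|)$. Hence $u\ge S/2$, and $\omega_w(A)\le CS\le2Cu$.

\smallskip\noindent\emph{Case 4: $b$ is black and Lemma~\ref{lem:dich}(b) holds.}
Let $K$ be a clique maximizing $w(K)-2p(K)$. Comparing with the empty clique gives $p(K)\le w(K)/2$, and so $w(K)\le2u$. Extend $p$ by zero to $\cR'=\cR\cup\cM(b)$ and put
\[
p'(n,X)=\begin{cases}2p(n,X)+w(K\cap X)&\text{if }n\in\cM(b),\\2p(n,X)&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:exchange}, the surplus for $p'$ is $0$.

For each selection $\sigma$, apply induction to $(y_\sigma,\cR')$ and $p'$ in every $y_\sigma$-class. The first sets of these covers are empty, because the surplus is $0$ and the weights are positive. Taking unions gives $V=\bigcup_{n\in\cR'}B_n^\sigma$. If $h=\sigma(D(n\cup b))$, then each $h$-class $Y$ lies in one $y_\sigma$-class and in one $n$-class $X$. Therefore
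\begin{equation}\label{eq:sel}
\omega_w(B^\sigma_n\cap Y)\le C\,p'(n,X).
\end{equation}

We combine these covers. For every vertex $v$ there is a family $\mathcal D$ among the families $D(n\cup b)$ with the following property: for each $h\in\mathcal D$ there are $\sigma$ and $n$ with
\[
\sigma(\mathcal D)=h,\qquad D(n\cup b)=\mathcal D,\qquad v\in B_n^\sigma.
\]
Otherwise, picking a failing $h$ in each family would give a selection whose cover misses $v$. Fix such a family $\mathcal D$ for $v$. Among the $n\in\cR'$ with $D(n\cup b)=\mathcal D$, choose one for which the $n$-class of $v$ has the largest price under $p'$, and put $v$ into $B'_n$.

Let $X$ be an $n$-class, let $h\in\mathcal D=D(n\cup b)$, and let $Y\subseteq X$ be an $h$-class that meets $B'_n$. For every $n'$ with $D(n'\cup b)=\mathcal D$, the set $Y$ lies in one $n'$-class. By the choice just made, that class has price at most $p'(n,X)$. The set $B'_n\cap Y$ is covered by the sets $B^\sigma_{n'}\cap Y$ for these $n'$ and for the selections with $\sigma(\mathcal D)=h$. The number of such pairs $(\sigma,n')$ is bounded. So \eqref{eq:sel} and Observation~\ref{obs:D} give a constant $C'$ with
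\[
\omega_w(B'_n\cap X)\le C'p'(n,X).
\]

Put $B'_n\cap X$ into $A$ if $n\in\cM(b)$ and $w(K\cap X)>p(n,X)$, and into $B_n$ otherwise. In the second case $p'(n,X)\le3p(n,X)$. This gives the required bound for $B_n$ and shows that $B_n=\emptyset$ for $n\notin\cR$. In the first case $p'(n,X)\le3w(K\cap X)$, and hence
\[
\omega_w(A)\le3C'\,|\cM(b)|\,w(K)\le6C'\,|\cM(b)|\,u.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:cover}
There is a constant $C$ with the following property. Let $b$ be black with $\cM(b)\ne\emptyset$, and let all vertices of $V$ agree on $b$. Then $V$ is covered by sets $U_1,\dots,U_\ell$ such that the vertices of each $U_i$ agree on a proper superset of $b$, and $\sum_i\omega_w(U_i)\le C\,\omega_w(V)$.
\end{corollary}
\begin{proof}
Let $K$ be a clique of maximum weight, and put $p(n,X)=w(K\cap X)$ for $n\in\cM(b)$. By Lemma~\ref{lem:exchange} with $q=0$, the surplus is $0$. So Lemma~\ref{lem:price} gives a cover with $A=\emptyset$. Take the sets $B_n\cap X$, and note that the prices sum to $|\cM(b)|\,w(K)$.
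\end{proof}

\subsection{Coloring.}

\begin{lemma}\label{lem:color}
If a rule $c$ contains none of \textup{(P1)--(P4)}, then $\Gg(c)$ is linearly $\chi$-bounded.
\end{lemma}
\begin{proof}
We prove a linear bound for the sets $V$ whose vertices agree on $b$, by induction on $d-|b|$. For $b=[d]$ there is at most one vertex. Let $C$ be an integer that works for all proper supersets of $b$.

Let $b$ be black. If $\cM(b)=\emptyset$, then $V$ is a clique. Otherwise apply Corollary~\ref{cor:cover} with unit weights, and color each $U_i$ with its own $C\omega(U_i)$ colors.

Let $b$ be white, and let $z\supsetneq b$ be the union of $D(b)$. A white set $m$ that contains some $e\in D(b)$ contains every $e'\in D(b)$. Otherwise $e,e'$ are black and $e\cap e'$, $m\cap e'$ are white, which is (P1). It follows that two vertices in different $z$-classes are adjacent if and only if they share an $e$-class for some $e\in D(b)$.

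In particular, the $z$-classes inside one $e$-class are pairwise completely adjacent, so their clique numbers sum to at most $\omega(V)$. Hence the clique numbers of a $z$-class and of all $z$-classes adjacent to it sum to at most $|D(b)|\,\omega(V)$. From a palette of $C|D(b)|\,\omega(V)$ colors, we can therefore greedily give each $z$-class $Z$ a set of $C\omega(Z)$ colors so that adjacent classes get disjoint sets. Each class is colored from its own set by induction.
\end{proof}

The \emph{opposite} of a rule is obtained by exchanging black and white. It defines the complementary graphs.

\begin{lemma}\label{lem:fcolor}
If neither $c$ nor its opposite contains any of \textup{(P2)--(P4)}, then there is $C$ such that $w(V)\le C\,\omega(V)\,\alpha_w(V)$ for all graphs in $\Gg(c)$ and all weights $w$.
\end{lemma}
\begin{proof}
We use the same induction. The inequality holds with constant $1$ for cliques and independent sets, so assume that $V$ is neither.

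If $b$ is black, Corollary~\ref{cor:cover} with unit weights gives a cover with $\sum_i\omega(U_i)=O(\omega(V))$. If $b$ is white, the corollary for the opposite rule and the weights $w$ gives a cover with $\sum_i\alpha_w(U_i)=O(\alpha_w(V))$. In both cases, induction yields
\[
w(V)\le\sum_iw(U_i)\le C\sum_i\omega(U_i)\,\alpha_w(U_i)=O\bigl(\omega(V)\,\alpha_w(V)\bigr).\qedhere
\]
\end{proof}

\section{Nearly full classes}

It remains to account for equalities between different coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ratio $\chi/\omega$ is unbounded on every $\Ss_D$ and, by Lemma~\ref{lem:obs}, on every $\Ff_k$. So (1) implies (2).

Assume (2). The class is $\chi$-bounded by the theorem of~\cite{ABHSZ} stated in the introduction. By Lemmas~\ref{lem:diag} and~\ref{lem:obs}, no diagonal rule contains a pattern. So (3) holds.

Assume (3), and let $k$ bound the chromatic number of the graphs in $\Cc$ with clique number at most $d^d$. There are boundedly many order types, so it suffices to color a graph $G\in\Cc$ whose vertices all have the same type $\tau$. Let $G_0$ be as in Lemma~\ref{lem:diag}.

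Applying that lemma to a clique of $G_0$ gives $\omega(G_0)\le d^d\omega(G)$. By Lemma~\ref{lem:color}, the vertex set splits into at most $Cd^d\omega(G)$ independent sets of $G_0$. A clique of $G$ inside such a set has at most $d^d$ vertices, again by Lemma~\ref{lem:diag}, since $G$ and $G_0$ differ on every pair of its vertices. Hence each of these sets is $k$-colorable in $G$, and $\chi(G)\le kCd^d\omega(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
As $\chi_f\ge|V|/\alpha$, (1) implies (2). The product $\alpha\omega$ is invariant under complementation, so (2) implies (3) by Lemma~\ref{lem:obs}.

Assume (3). By Lemmas~\ref{lem:diag} and~\ref{lem:obs}, every diagonal rule satisfies the hypothesis of Lemma~\ref{lem:fcolor}. Let $G\in\Cc$ have weights $w$. Pass to the heaviest order type and apply Lemma~\ref{lem:diag}. We obtain a set $U$ that carries a constant fraction of the weight and induces a graph of $\Gg(c_\tau)$ for some $\tau$. Then $w(U)\le C\,\omega(G)\,\alpha_w(G)$. As $w$ is arbitrary, (1) follows.
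\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:johnson}]
Writing sets as increasing tuples shows that $\mathscr J(d,L)$ is nearly full. Its diagonal rule colors $s$ black exactly when $|s|\in L$. Suppose that $L$ is neither an initial nor a final segment. Then there are $i\ge0$ and $k$ with $i+2\le k\le d-1$ such that one of the following holds.
\begin{itemize}
\item $i\notin L$, $i+1\in L$ and $k\notin L$. Then $e=[i+1]$, $m=[k]$ and $e'=[i]\cup\{d\}$ form (P1).
\item $i\in L$, $i+1,\dots,k-1\notin L$ and $k\in L$. Then $n=[i+1]$, $h=[k]$ and $e=\{2,\dots,k+1\}$ form (P2).
\end{itemize}
In either case the class is not linearly $\chi$-bounded.

If $L=\{a,\dots,d-1\}$, the vertices containing a given $a$-set form a clique. So all degrees are less than $\binom da\omega$. If $L=\{0,\dots,a-1\}$, these vertices form an independent set, and every vertex shares an $a$-set with some member of a fixed maximal clique. In both cases $\chi\le\binom da\omega$.
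\end{proof}

\begin{remark}
None of the four patterns is redundant. For $k\in\{1,2,4\}$, let $M_k$ have rows $0,\dots,p$ and columns $0,\dots,q$. Color $s\subsetneq[p+q]$ by the entry $(i,j)$ of $M_k$, where $i\le p$ and $j\le q$ are largest with $[i]\subseteq s$ and $\{p+1,\dots,p+j\}\subseteq s$. Intersections correspond to coordinatewise minima, so one checks on the matrix that this rule contains (P$k$) and no other pattern. The rule on $[4]$ whose black sets are the proper subsets satisfying $1\in s\Rightarrow2\in s$ and $3\in s\Rightarrow4\in s$ contains only (P3).
\end{remark}

\section{Conclusion and Open Problems}

A nearly full set-defined class can fail to be linearly $\chi$-bounded in three ways. It may include the shift graphs of some dimension, and then it is not $\chi$-bounded at all. It may include $\Ff_2$, $\Ff_3$ or $\Ff_4$, and then already $|V|/(\alpha\omega)$ is unbounded. Or it may include $\Ff_1$, where a pigeonhole argument forces quadratically many colors.

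For $\Ff_1$ and $\Ff_2$ we obtained $\chi=\Omega(\omega^2)$ and $\chi=\Omega(\omega^{3/2})$. Our lower bound for $\Ff_4$ exceeds $\omega$ only by a slowly growing factor.

\begin{problem}
What is the optimal $\chi$-binding function of $\Gg(c)$ when \textup{(P4)} is the only pattern that $c$ contains? Can it be of order $\omega\log\omega$?
\end{problem}

The proof of Lemma~\ref{lem:price} uses optimal cliques, so it does not directly give an efficient algorithm.

\begin{problem}
Let $\Cc$ be nearly full and linearly $\chi$-bounded. Given a graph of $\Cc$ with its tuples, can a coloring with $O(\omega)$ colors be found in polynomial time?
\end{problem}

\end{document}
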